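# Exact solitonic eigenstates of bosons in tilted lattices of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tilted Bose-Hubbard chain has one exact eigenstate per site in which essentially all $N$ atoms occupy that site. For arbitrary fixed couplings and large $N$, this holds for all tilts outside a set of measure $e^{-cN\ln N}$, simultaneously on lattices of every length, finite or infinite. On lattices of up to $e^{c\sqrt N\ln N}$ sites we also obtain solitonic states of all orders up to $\sqrt N/20$, and show that the order is preserved for all times. The solitons survive ramps of the tilt at every rate above $e^{-cN\ln N}$.

## 1. Introduction

Interacting bosons in a tilted optical lattice are a standard setting for many-body quantum chaos [1,2]. When tunneling, interaction and tilt compete, most energy levels depend erratically on the parameters. Hiller *et al.* [3] (see also [4]) found numerically that a few levels cross this background along almost straight lines. The corresponding *solitonic* states are concentrated on single sites and respond weakly to ramps of the tilt. Unlike repulsively bound pairs [5], they are not separated from the other states by a spectral gap.

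These observations concern at most eleven sites, and it is not obvious that they extend to large systems. On a long lattice an atom can leave the soliton resonantly by tunneling uphill [6]. The number of available final states grows at least exponentially with $N$, so that even a very weak coupling could dissolve the soliton.

The rigorous results known to us do not settle this question. Stability theorems for classical breathers [7] and for highly occupied Bose-Hubbard lattices [8] cover long but finite times. De Roeck *et al.* [9] proved that $N$ interacting particles in a Stark field have pure point spectrum, but without identifying the eigenstates or controlling their dependence on $N$. Shang *et al.* [10] bound the spatial spreading of fermions on a half-line, which does not address whether a cluster stays bound. Yin *et al.* [11] proved many-body eigenstate localization for a spin model built from an error-correcting code, using random fields.

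Here we prove that solitonic eigenstates exist in the clean tilted chain, with bounds uniform in the particle number and the lattice length. The principle of combining a tunneling bottleneck with detuning is that of [11]. Removing resonances by comparing the slopes of levels goes back to Hassell [12,13]. The main new step is to chain about $\sqrt N$ tunneling barriers, whose combined effect outweighs the size of the many-body Hilbert space.

## 2. Model

We consider $N\ge2$ bosons on an interval $\Lambda\subset\mathbb Z$ of $M\ge 2$ sites, where $M$ may be infinite:

$$
H=-\frac J2\sum_l(a_{l+1}^\dagger a_l+\mathrm{h.c.})+\frac U2\sum_l n_l(n_l-1)+F\sum_l l\,n_l-\frac U2N(N-1),
\tag{1}
$$

with $J,U>0$. We write $H=K+D$, where $K$ is the tunneling term and

$$
D=FX-gw,\qquad X=\sum_l l\,n_l,\qquad w=\frac1{N-1}\sum_{l<l'}n_ln_{l'},\qquad g=U(N-1).
$$

Let $|S_l\rangle$ be the Fock state with all atoms on site $l$. The number of *detached* atoms is $\kappa=N-\max_l n_l$, and $Q_k$ projects onto $\kappa=k$. The solitonic states of first and second order of [3] correspond to $\kappa=0$ and $\kappa=1$.

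For tilts $F\in[F_0,2F_0]$, with $F_0>0$, we define

$$
d=\frac g{F_0},\qquad \alpha=\frac J{U\sqrt N},\qquad \varepsilon=\frac J{UN^{1/4}}+\frac J{F_0\sqrt N},\qquad \zeta=\frac d{20}\ln\frac1\varepsilon .
$$

The length $d$ sets the distance an atom must travel uphill to absorb its binding energy $g$. Our hypothesis is

$$
\varepsilon\le c_0,\qquad d\ge c_0^{-1}\sqrt N\ln N. \tag{A}
$$

Here $c_0$, as well as $c_1$ and $C$ below, are positive absolute constants. The value of $C$ may change from line to line.

For *any* fixed $J,U,F_0$, hypothesis (A) holds at large $N$, with $\zeta\simeq(U/80F_0)N\ln N$. It also admits interactions much weaker than $J$ and $F_0$, and every fixed $N$ if $U$ and $F_0$ are suitably large.

## 3. Levels as a function of the tilt

Our main result is the following.

**Theorem 1.** *Assume (A). There is a set $\mathcal E\subset[F_0,2F_0]$ of measure at most $F_0e^{-\zeta/10}$ with the following property. For $F\in[F_0,2F_0]\setminus\mathcal E$, every interval $\Lambda$ and every $l\in\Lambda$, the Hamiltonian has a normalized eigenstate $\psi_l$, with energy $E_l$, such that*

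$$
\|\psi_l-S_l\|\le C\alpha,\qquad |E_l-FNl|\le CJ^2/U. \tag{2}
$$

The energies $E_l$ are distinct, so there is one solitonic state per site, on an almost straight level of slope $Nl$. The two measures of localization used in [3], the inverse participation ratio in the Fock basis and $\max_j\langle n_j\rangle/N$, are both at least $1-C\alpha^2$.

The set $\mathcal E$ does not depend on the lattice. By the Borel-Cantelli lemma, for fixed $J,U$ and almost every $F>0$, (2) therefore holds on all lattices once $N$ is large enough.

These levels lie inside the bulk of the spectrum. Let $x$ be the integer nearest to $g/2F$, and let a finite $\Lambda$ contain $0$ and $[x-N,x+N]$. At least $\binom N{\lfloor N/2\rfloor}$ Fock states have at most one atom per site and are symmetric about $x$. They all have $|D|\le FN/2$. Since $\|K\|\le JN$, at least as many levels lie in the window $|E|\le(F/2+J)N$, which contains $E_0$. On $\mathbb Z$, widely separated atoms produce essential spectrum at $-gN/2+F\mathbb Z$ (cf. [9]), hence within $F/2$ of every $E_l$.

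On lattices that are not extremely long we also obtain the states of higher order. Put $\nu=\lfloor\sqrt N/20\rfloor$.

**Theorem 2.** *Assume (A) and $\sqrt N\ln M\le c_1\zeta$. There is a set $\mathcal E_M\subset[F_0,2F_0]$ of measure at most $F_0e^{-\zeta/8}$ such that, for all other $F\in[F_0,2F_0]$ and every $k\le\nu$, every normalized eigenstate $u$ satisfies*

$$
\|Q_ku\|\le C\varepsilon\qquad\text{or}\qquad\|(1-Q_k)u\|\le C\varepsilon .
$$

*In any orthonormal eigenbasis, at least $(1-C\varepsilon^2)M\binom{M+k-2}{k}$ states are of the second kind.*

For fixed couplings, Theorem 2 covers the thermodynamic limit at any fixed filling.

## 4. Dynamical stability

Eq. (2) implies that the bare Fock state never decays:

$$
|\langle S_l|e^{-iHt}|S_l\rangle|\ge2|\langle S_l|\psi_l\rangle|^2-1\ge1-\frac{CJ^2}{U^2N}\qquad\text{for all }t .
$$

The tilt is essential here. In the symmetric double well, for instance, self-trapping always breaks down after a finite time [14]. For the higher orders we have:

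**Theorem 3.** *In the setting of Theorem 2, every Fock state $|n\rangle$ with $\kappa=k\le\nu$ satisfies*

$$
\sup_t\|(1-Q_k)e^{-iHt}|n\rangle\|\le C\varepsilon .
$$

A ramp of the tilt passes through the excluded values. The next result therefore makes no exclusions, and does not use (A).

**Theorem 4.** *Let $\alpha\le c_0$, and let $F(t)$ be continuous and piecewise smooth, with $|F(t)|\le F_{\max}\le g/2$. Put $r=\min\{N-1,\lfloor g/2F_{\max}\rfloor\}$. For every $\Lambda$ and $l\in\Lambda$ there are unit vectors $\varphi(F)$ with $\|\varphi(F)-S_l\|\le C\alpha$ such that the state starting from $\varphi(F(0))$ obeys, up to a phase,*

$$
\|\Psi(t)-\varphi(F(t))\|\le\frac{C\alpha}g\int_0^t|\dot F|\,dt'+JNt\,(C\alpha)^r. \tag{3}
$$

The first term depends on the total variation of the tilt, but not on how fast it varies. Consider a linear ramp with slew rate $R$, as in [3]. A state initially within $C\alpha$ of $S_l$ remains within $O(\alpha)$ of it, up to a phase, whenever $|R|\ge gJN(C\alpha)^{r-1}$. At fixed couplings this threshold is at most $e^{-cN\ln N}$, with $c>0$ depending on the couplings. This confirms the expectation of [3] that stability improves with $N$ at constant $U$.

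## 5. Protecting mechanism

At a given energy, each detached atom requires a change of $X$ by about $g/F$. Between the allowed values of $X$ lie slabs in which no Fock state has the right energy. One slab attenuates the wave function by $e^{-\zeta}$, which need not compensate for the size of the Hilbert space. We show that the successive slabs together do.

Until Section 5.6 we set $F_0=1$, so that $g=d$ and $F\in[1,2]$. We fix $c_1$ small, and then $c_0$ small. By (A), $d$ is large and

$$
\zeta\ge d,\qquad N\le d^2,\qquad J,U\le d,\qquad JN^{3/4}\le2\varepsilon g,\qquad J\le\varepsilon\sqrt N .
$$

Moreover, $\sqrt N\ln\zeta/\zeta$ is as small as we wish. Powers of $\zeta$ are absorbed into exponentials without comment.

For a set $\Omega$ of Fock states, $1_\Omega$ is its projector and $H_\Omega$ the compression of $H$ to it. The *residual* of a vector $u$ at energy $E$ is $\|(H-E)u\|$. The lattice is finite until Section 5.5.

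### 5.1 Forbidden slabs

Counting the pairs of atoms on different sites gives

$$
\max\Big\{\frac\kappa2,\ \kappa-\frac{\kappa(\kappa-1)}{N-1}\Big\}\le w\le\kappa ,
$$

and $w\ge1$ unless $\kappa=0$. Let $\mu=4\nu+1\le\sqrt N$. For $\kappa<2\mu$ we have $\kappa(\kappa-1)\le72\nu^2\le(N-1)/4$, while $\kappa\ge2\mu$ implies $w\ge\mu$. Hence, for $0\le k<\mu$,

$$
\kappa<k\Rightarrow w\le k-1,\qquad \kappa=k\Rightarrow k-\tfrac14\le w\le k,\qquad \kappa>k\Rightarrow w\ge k+\tfrac34. \tag{4}
$$

Put $\rho=\sqrt{N(\kappa+1)}\le\sqrt{N(1+2w)}$. In the Fock basis, the absolute row sums of $K$ are at most

$$
J\sum_l\big(\sqrt{n_ln_{l+1}}+\sqrt{n_l}\big)\le J\big(2\sqrt{N\kappa}+2\kappa+\sqrt N\big)\le5J\rho .
$$

One hop changes $\rho$ by at most a factor $\sqrt2$. Schur's test therefore yields

$$
\pm K\le5J\rho,\qquad\|\rho^{-1}K\|\le6J. \tag{5}
$$

We call a set $\Sigma$ of Fock states *forbidden* at energy $E$ if $6J\rho\le q|D-E|$ on $\Sigma$, where $q=250\varepsilon$. Then $\|1_\Sigma(D-E)^{-1}K\|\le q$. The following is an elementary estimate of Combes-Thomas type [15].

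**Lemma 1.** *Let $u$ be a normalized eigenvector of $H_\Omega$ with eigenvalue $E$, extended by zero.*

*(a) If $\Sigma\cap\Omega$ is forbidden, then $\|1_\Sigma u\|\le q$.*

*(b) Let $Z$ be an integer function of the Fock state that changes by $\pm1$ in each hop, and let $u_z=1_{Z=z}u$. If the states of $\Omega$ with $|Z-z_0|<r$ are forbidden, then $\|u_{z_0}\|\le(2q)^r\max_{|z-z_0|\le r}\|u_z\|$.*

*Proof.* On a forbidden subset of $\Omega$ we have $u=-(D-E)^{-1}Ku$. This gives (a). It also gives $\|u_z\|\le2q\max_\pm\|u_{z\pm1}\|$, which we iterate. ∎

Let $s=(FX-E)/g$, so that $D-E=g(s-w)$. Then

$$
\text{all states with }|s-w|\ge\tfrac18\text{ and }\min(s,w)\le\mu\text{ are forbidden.} \tag{6}
$$

Indeed, if $w\le2\mu$, then $J\rho\le J\sqrt{5N\mu}\le2\sqrt5\,\varepsilon g$. If $w>2\mu$, then $|s-w|\ge w/2$ and $J\rho\le2\sqrt3\,\varepsilon gw$.

For $0\le m<\mu$, define *slab* $m$ by $m+\frac18\le s\le m+\frac58$. It is forbidden by (4) and (6). Let $x_m$ be the largest integer value of $X$ with $s\le m+\frac38$. The slab extends at least $d/8-1$ layers to either side of $x_m$. Since $2q\le\sqrt\varepsilon$, Lemma 1(b) with $Z=X$ and $r=\lceil d/10\rceil$ gives

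$$
\|u_{x_m}\|,\ \|u_{x_m+1}\|\le e^{-\zeta}\|1_{\text{slab }m}\,u\|. \tag{7}
$$

The cuts $x_m$ divide the Fock states into *compartments*

$$
\mathcal C_k=\{k-\tfrac58<s\le k+\tfrac38\},\qquad k=0,\dots,\mu,
$$

where the lower limit is omitted for $k=0$ and the upper one for $k=\mu$. The compartments depend on $E$. For $k<\mu$, the part of $\mathcal C_k$ with $\kappa\ne k$ is forbidden.

### 5.2 Removal of resonances

A *range* is a set of Fock states defined by an interval of values of $X$. There are at most $(NM)^2$ nonempty ranges. Put

$$
n_*=M^{8\mu},\qquad\delta_1=e^{-\zeta/4},\qquad\delta_2=e^{-(\nu+1)\zeta/4}.
$$

Let $\mathcal E_M$ be the set of tilts for which one of the following conditions fails for some pair of disjoint ranges $\Omega,\Omega'$.

- **(R1)** The $n_*$ highest eigenvalues of $H_\Omega$ are at distance at least $\delta_1$ from the $n_*$ highest eigenvalues of $H_{\Omega'}$.
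- **(R2)** The entire spectra of $H_\Omega$ and $H_{\Omega'}$ are at distance at least $\delta_2$.

Suppose $\Omega$ lies at larger $X$ than $\Omega'$. By the min-max principle, the difference between the $i$th eigenvalue of $H_\Omega$ and the $j$th of $H_{\Omega'}$ increases with $F$ at rate at least one. Consequently

$$
|\mathcal E_M|\le2(NM)^4\big(n_*^2\delta_1+M^{2N}\delta_2\big)\le e^{-\zeta/8},
$$

because $\mu\ln M\le c_1\zeta$ and $N\ln M\le20c_1(\nu+1)\zeta$. Translating $\Lambda$ does not change $\mathcal E_M$.

**Lemma 2.** *For $F\notin\mathcal E_M$, every normalized eigenvector $u$ of $H$, with compartments defined by its energy $E$, is of at least one of the following types:*

*(I) $\|u-1_{\mathcal C_k}u\|\le e^{-\zeta/5}$ for some $k\le2\nu$;*

*(II) $\|1_{\mathcal C_0\cup\dots\cup\mathcal C_\nu}u\|\le e^{-(\nu+1)\zeta/5}$.*

*Proof.* Let $k<\mu$. On the part of $\mathcal C_k$ with $w\ge4\mu$, (5) gives $H-E\le g(s-w)+5J\rho\le-g$. The remaining states have $\kappa<8\mu$, so there are at most $n_*$ of them. Thus at most $n_*$ eigenvalues of $H_{\mathcal C_k}$ exceed $E-g$. By (R1), at most one compartment, $k_*<\mu$, has an eigenvalue closer than $\delta_1/2$ to $E$.

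Set $a_k=\|1_{\mathcal C_k}u\|$, $a_{-1}=0$ and $\gamma=e^{-\zeta/2}$. For $k<\mu$ the eigenvalue equation reads

$$
(H_{\mathcal C_k}-E)1_{\mathcal C_k}u=-1_{\mathcal C_k}K(u_{x_{k-1}}+u_{x_k+1}),
$$

with the first term on the right absent for $k=0$. If $k\ne k_*$, we invert the left side and use (7) to get $a_k\le\gamma\max(a_{k-1},a_k,a_{k+1})$. Iteration gives

$$
a_k\le\max\big(\gamma^{|k-k_*|},\ \gamma^{\mu-k}a_\mu\big), \tag{8}
$$

where the first entry is absent if there is no $k_*$. If $k_*>2\nu$, or if there is no $k_*$, then (II) follows.

Now let $k_*\le2\nu$. Then $a_{3\nu},a_{3\nu+1}\le\gamma^\nu$. Split $u$ into an inner piece on $X\le x_{3\nu}$ and an outer piece on $X>x_{3\nu}$. By (7), each piece has residual at most $\gamma^{\nu+1}$ for the corresponding compression.

By (R2), one of the two compressions has no eigenvalue closer than $\delta_2/2$ to $E$. The corresponding piece has norm at most $2\gamma^{\nu+1}/\delta_2=2e^{-(\nu+1)\zeta/4}$. If it is the inner piece, (II) holds. If it is the outer piece, then $a_\mu\le2e^{-\zeta/4}$, and (8) gives (I) with $k=k_*$. ∎

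### 5.3 Proof of Theorems 2 and 3

If $u$ is of type (I) in compartment $k'$, Lemma 1(a) gives $\|(1-Q_{k'})u\|\le C\varepsilon$. If $u$ is of type (II), then $\|Q_ku\|\le C\varepsilon$ for all $k\le\nu$, since states with $\kappa\le\nu$ and $s>\nu+\frac38$ are forbidden. This proves the alternative in Theorem 2.

Next let $|n\rangle$ be a Fock state with $\kappa=k\le\nu$, and let $E_*=D(n)$. Expand it in an orthonormal eigenbasis, $|n\rangle=\sum_jc_ju_j$. We have $\|(H-E_*)n\|\le5J\rho\le C\varepsilon g$, so the terms with $|E_j-E_*|>g/16$ have total norm at most $C\varepsilon$.

For every other $j$, (4) places $|n\rangle$ in the compartment $\mathcal C_k$ defined by $E_j$. Two further groups of terms are negligible:

- The terms of type (II) have total norm at most $M^{N/2}e^{-(\nu+1)\zeta/5}\le e^{-\zeta/10}$.
- Every vector of type (I) has at least half its weight on $\kappa\le2\nu$, so there are at most $2M^{2\nu+1}\le n_*$ of them. Those in compartments other than $k$ contribute a norm at most $\sqrt{n_*}\,e^{-\zeta/5}\le e^{-\zeta/10}$.

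Let $\xi$ be the sum of the remaining terms, which are all of type (I) in compartment $k$. Then $\|n-\xi\|\le C\varepsilon$. Summing the squared projections onto these eigenvectors over all $M\binom{M+k-2}k$ Fock states with $\kappa=k$ proves the count in Theorem 2.

Up to an error $\sqrt{n_*}\,e^{-\zeta/5}$, the vector $\xi(t)=e^{-iHt}\xi$ is supported at all times in

$$
k-\tfrac{11}{16}<(FX-E_*)/g\le k+\tfrac7{16},
$$

with no lower limit if $k=0$. The part $\Sigma$ of this set with $\kappa\ne k$ has $|D-E_*|\ge g/4$ and is forbidden at $E_*$. Writing $D-E_*=(H-E_*)-K$, we obtain

$$
\|1_\Sigma\xi(t)\|\le\frac4g\|(H-E_*)\xi\|+q\le C\varepsilon .
$$

This proves Theorem 3. ∎

### 5.4 Two tools for long lattices

The first tool limits the spreading of the atoms. It is a quantitative analogue of the fact that a dipole-conserving cluster can expand only over a finite distance [16]. Let $P_L$ project onto the states with an atom at distance at least $L$ from site $0$.

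**Lemma 3.** *Let $0\in\Lambda$, $b=JN+UN^2/2$ and $\Gamma=e^{6b}(1+UN^2|t|)$. Then*

$$
\|P_Le^{-iHt}S_0\|\le2Ne^{-L}\,\Gamma^N .
$$

*Proof.* Use first quantization, with positions $x_1,\dots,x_N$, and drop the constant in (1). For $A\subset\{1,\dots,N\}$ let $X_A=\sum_{i\in A}x_i$, and let $H_A=FX_A+B_A$ be the Hamiltonian of the atoms in $A$ alone. For $|\sigma|\le1$ we have $\|e^{\sigma X_A}B_Ae^{-\sigma X_A}\|\le3b$. Differentiating in $\sigma$ and applying Grönwall's inequality, as in [10], gives

$$
\|e^{\sigma H_A/F}e^{-\sigma X_A}\|,\ \|e^{\sigma X_A}e^{-\sigma H_A/F}\|\le e^{3b}.
$$

Fix $\sigma=\pm1$ and let $\Psi(t)=e^{-iHt}S_0$. We have

$$
H=H_A+H_{A^c}+U\sum_{i\in A,\,j\notin A}\delta_{x_ix_j},
$$

and the first two terms commute with $H_A$. Duhamel's formula therefore gives, for $t\ge0$,

$$
\|e^{\sigma X_A}\Psi(t)\|\le e^{6b}\Big(1+U\sum_{i\in A,\,j\notin A}\int_0^t\|e^{\sigma X_A}\delta_{x_ix_j}\Psi(t')\|\,dt'\Big).
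$$

Negative times are treated in the same way. Let $y_k$ be the larger of $1$ and $\sup_{|t'|\le|t|}\|e^{\sigma X_A}\Psi(t')\|$ for $|A|=k$. By Bose symmetry it depends only on $k$.

When $x_i=x_j$, we have $2X_A=X_{A\cup\{j\}}+X_{A\setminus\{i\}}$. The Cauchy-Schwarz inequality then gives

$$
y_k\le\Gamma\sqrt{y_{k-1}y_{k+1}}\qquad(0<k<N),
$$

while $y_0=1$ and $y_N\le\Gamma$. Thus $\ln y_k-k(N-k)\ln\Gamma$ is convex in $k$, and $y_1\le\Gamma^N$. Summing over the atoms and both signs of $\sigma$ proves the claim. ∎

The second tool is a version of the slope argument of [12,13].

**Lemma 4.** *Let $A(F)$ and $B(F)$ be Hermitian matrices of size at most $n$, affine in $F$. Consider the $F\in[1,2]$ at which they have normalized eigenvectors $u$ and $v$ whose eigenvalues differ by at most $\delta$, and for which $\langle u|A'|u\rangle-\langle v|B'|v\rangle\ge1$. These $F$ form a set of measure at most $2\delta n^2$.*

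*Proof.* The matrix $G=A\otimes1-1\otimes B$ has analytic eigenvalue branches $f_j$ [17]. Except at the finitely many points where distinct branches meet, the Hellmann-Feynman theorem shows that such an $F$ satisfies $|f_j|\le\delta$ and $f_j'\ge1$ for some $j$. The measure is therefore at most

$$
\sum_j\int_{|f_j|\le\delta}|f_j'|\,dF=\int_{-\delta}^\delta\sum_j\#\{F:f_j(F)=y\}\,dy\le2\delta n^2 .
$$

The last step uses that $\det(G(F)-y)$ is, for all but finitely many $y$, a nonzero polynomial in $F$ of degree at most $n^2$. ∎

### 5.5 Proof of Theorem 1

We enlarge the lattice step by step, in the spirit of multiscale analysis [18]. By translation, take $l=0$. Let $H_L$ be the Hamiltonian on $\Lambda\cap[-L,L]$, and let $H_L^\perp$ be its compression to the Fock states other than $S_0$. Set

$$
L_0=\lceil\zeta^6\rceil,\qquad L^-=\max(L-1,L_0),\qquad\delta_L=e^{-\zeta}(2L+1)^{-4N},\qquad\Delta=\min\Big(\frac N2,\frac d{16}\Big)\ge1 .
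$$

For $|E|\le\Delta$, the states $S_j$ with $j\ne0$ are forbidden, since they have $|D-E|\ge N/2$ and $J\rho\le\varepsilon N$.

**The exceptional set.** Let $\mathcal E$ contain all $\mathcal E_M$ with $M\le2L_0+1$. These values of $M$ satisfy the hypothesis of Theorem 2. Let $\mathcal E$ also contain the tilts at which the following condition fails for some $L\ge L_0$ and some $\Lambda\ni0$.

- **(R3)** No eigenvalue of $H_L^\perp$ that has an eigenvector with $\langle X\rangle\ge3d/8$ lies within $\delta_L$ of an eigenvalue of $H_{L^-}$ that has an eigenvector with $\langle X\rangle\le d/4$.

There are at most $(L+1)^2$ possible sets $\Lambda\cap[-L,L]$. By Lemma 4,

$$
|\mathcal E|\le(2L_0+1)e^{-\zeta/8}+\sum_{L\ge L_0}2(L+1)^2(2L+1)^{2N}\delta_L\le e^{-\zeta/10}.
$$

From now on $F\notin\mathcal E$.

**The initial box.** We have $\|HS_0\|\le J\sqrt N\le32\varepsilon\Delta$. We may therefore repeat the expansion of Section 5.3 for $S_0$ and $H_{L_0}$, using the window $|E|\le\Delta/2$. It produces an eigenvector $\psi^{L_0}$ of type (I) in compartment $0$, with energy $|E^{L_0}|\le\Delta/2$.

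The set $\Sigma=\mathcal C_0\setminus\{S_0\}$ is forbidden. Write $\psi^{L_0}=\beta S_0+v+v'$, with $\beta\ge0$, $v=1_\Sigma\psi^{L_0}$ and $\|v'\|\le e^{-\zeta/5}$. The eigenvalue equation on $\Sigma$ is

$$
v=-1_\Sigma(D-E^{L_0})^{-1}K(\beta S_0+v+v').
$$

The vector $KS_0$ has norm at most $J\sqrt N$ and is supported where $|D-E^{L_0}|\ge g/2$. Hence $\|v\|\le C\alpha+e^{-\zeta/5}$.

Since $\varepsilon\le2d\alpha$, we have $e^{-\zeta/5}=\varepsilon^{d/100}\le\alpha^2$. Thus $\|\psi^{L_0}-S_0\|\le C\alpha$. Finally, $\beta E^{L_0}=\langle KS_0|v+v'\rangle$ gives $|E^{L_0}|\le CJ^2/U$.

**Slopes.** Let $\chi$ be a normalized eigenvector of $H_L^\perp$ with eigenvalue $|\lambda|\le\Delta$. By Lemma 1(a) its weight on $w=0$ is at most $q^2$, so $\langle w\rangle\ge1-q^2$. Using (5) and $\rho\le\sqrt N(1+w)$,

$$
F\langle X\rangle=\lambda+g\langle w\rangle-\langle K\rangle\ge-\frac d{16}+d\langle w\rangle-5J\sqrt N\,(1+\langle w\rangle)\ge\frac{3d}4 .
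$$

Thus $\chi$ has $\langle X\rangle\ge3d/8$.

By contrast, let $\psi$ be a normalized eigenvector of some $H_L$, with eigenvalue in $[-\Delta,\Delta]$ and $\|\psi-\psi^{L_0}\|\le e^{-\zeta}$. Its weight off $S_0$ is at most $1/4$, and its part with $X>d/2$ has norm at most $2e^{-\zeta/5}$. The eigenvalue equation gives $\|X\psi\|\le\zeta^4$. Therefore $\psi$ has

$$
\langle X\rangle\le d/8+2\zeta^4e^{-\zeta/5}\le d/4 .
$$

**Induction.** We construct eigenpairs $(E^L,\psi^L)$ of $H_L$, for all $L\ge L_0$, with three properties:

1. $|E^L-E^{L-1}|+\|\psi^L-\psi^{L-1}\|\le e^{-L/4}$ if $L>L_0$.
2. $E^L$ is simple and at distance at least $\delta_L/2$ from the rest of the spectrum of $H_L$.
3. $\|(H-E^L)\psi^L\|\le e^{-L/3}$, where $H$ acts on the whole of $\Lambda$.

By property 1 at the earlier steps, the second slope estimate applies to $\psi^{L^-}$. The two slope estimates and (R3) show that $H_L^\perp$ has no eigenvalue within $\delta_L$ of $E^{L^-}$. By Cauchy interlacing, $H_L$ has at most one eigenvalue there, counted with multiplicity. For $L=L_0$ this is property 2.

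For $L>L_0$, the vector $\psi^{L-1}$ has residual at most $\eta=e^{-(L-1)/3}$. So $H_L$ has exactly one such eigenvalue $E^L$, with $|E^L-E^{L-1}|\le\eta$. For a suitable phase, $\|\psi^L-\psi^{L-1}\|\le2\eta/\delta_L$. Properties 1 and 2 follow, because $\ln(1/\delta_L)\le C\zeta^2\ln L\ll L$.

For property 3, take $\tau=L/\delta_L$ and $\Phi=e^{-\tau^2(H_L-E^L)^2/2}S_0$. By property 2,

$$
\|\Phi-\langle\psi^L|S_0\rangle\psi^L\|\le e^{-L^2/8}.
$$

The vector $\Phi$ is also the average of $e^{-i(H_L-E^L)t}S_0$ over a centered Gaussian time $t$ of variance $\tau^2$. The $N$th absolute moment of $t$ is at most $(\tau\sqrt N)^N$. Lemma 3 and Minkowski's inequality give

$$
\|P_L\Phi\|\le2Ne^{-L}\big[e^{6b}(1+UN^{5/2}\tau)\big]^N\le e^{-L+C\zeta^5+C\zeta^4\ln L}\le e^{-L/2}.
$$

Since $|\langle\psi^L|S_0\rangle|\ge1/2$, we obtain $\|P_L\psi^L\|\le4e^{-L/2}$. The residual is at most $JN\|P_L\psi^L\|$, which proves property 3.

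By properties 1 and 3, the pairs $(E^L,\psi^L)$ converge. Since $H$ is closed, their limit is an eigenpair of $H$. It differs from $(E^{L_0},\psi^{L_0})$ by at most $e^{-\zeta}\le\alpha^2\le J^2/U$, which proves (2). The energies $E_l$ are distinct because $J^2/U\le\alpha\varepsilon N$. ∎

### 5.6 Proof of Theorem 4

Take $l=0$, $Z=\sum_j|j|n_j$ and $\Omega=\{Z\le r\}$. Since $r<N$, every state in $\Omega\setminus\{S_0\}$ has $w\ge1$. It also has $|FX|\le g/2$. For $|E|\le g/4$ this gives $|D-E|\ge gw/4$, so $\Omega\setminus\{S_0\}$ is forbidden with $q$ replaced by $q'=84\alpha$.

The compression to this set therefore has no eigenvalue in $[-g/4,g/4]$. By interlacing, $H_\Omega$ has at most one. Since $\|HS_0\|\le J\sqrt N\le g/8$, it has exactly one, $E(F)$, at distance at least $g/8$ from the rest of its spectrum. Let $\varphi(F)$ be the real normalized eigenvector with $\langle S_0|\varphi\rangle>0$.

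Lemma 1(b) gives $\|\varphi_z\|\le(2q')^z$. Hence

$$
\|\varphi-S_0\|\le C\alpha,\qquad\|X\varphi\|\le\|Z\varphi\|\le C\alpha,\qquad\|(H-E)\varphi\|\le JN(2q')^r .
$$

Differentiating the eigenvalue equation gives $\|\partial_F\varphi\|\le8\|X\varphi\|/g\le C\alpha/g$. The vector $e^{-i\int E\,dt}\varphi(F(t))$ thus solves the Schrödinger equation up to an error of norm at most

$$
C\alpha|\dot F|/g+JN(2q')^r .
$$

Integrating in time yields (3). ∎

## 6. Conclusion

We have shown that the solitonic states observed in [3] persist as exact eigenstates for arbitrarily many atoms and on lattices of any length. Apart from a superexponentially small set of tilts, a soliton never decays, although its level lies in the bulk of the spectrum. On long finite lattices it belongs to a hierarchy of about $\sqrt N/20$ sectors that do not mix at any time. No assumption on the statistics of the surrounding levels was needed.

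Several questions remain open. Our constants are not optimized and do not reach the values $N=3$, $U=J$ used in [3]. The mean-field limit, with $UN$, $J$ and $F$ held fixed, lies outside our hypotheses. We do not know whether the condition $d\gtrsim\sqrt N\ln N$ is sharp, or whether Theorems 2 and 3 extend to the infinite lattice.
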